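# The limit laws of Lévy processes under large trimming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the $r$ largest jumps from a Lévy process and let $r\to\infty$. Ipsen, Maller and Resnick, and later Mason, gave sufficient conditions for the remainder to have a limit law. We give necessary and sufficient conditions. For subordinators, and for all processes with asymptotically skewed small jumps, the only limits under deterministic norming are the normal and lognormal laws, and we find their domains of attraction. For symmetric processes the limits are the lognormal scale mixtures of the normal law. For general processes every probability law is a limit, and we determine all joint limits with the trimming level. Finally, for processes without negative jumps, joint convergence at one time is equivalent to functional convergence.

## 1. Introduction and results

### 1.1 Setting

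Let $X$ be a real Lévy process with no Gaussian part and with infinite Lévy measure $\Pi$. Atoms are allowed. Let $\Pi_\pm(dx)=\Pi(\pm dx)$ on $(0,\infty)$, and put

$$\overline\Pi(x)=\Pi\{|y|>x\},\qquad q(u)=\inf\{x>0:\overline\Pi(x)\le u\},\qquad m(u)=\frac{d(\Pi_+-\Pi_-)}{d(\Pi_++\Pi_-)}(q(u)).$$

Thus $q$ is positive and nonincreasing, $|m|\le1$, and $m\equiv1$ if $X$ has no negative jumps.

We use the standard series representation (see e.g. [BFM]). Let $\mathcal N$ be a Poisson measure on $(0,\infty)^2\times\{\pm1\}$ with intensity $\frac12(1+\varepsilon m(u))\,ds\,du$. A point $(s,u,\varepsilon)$ is a jump of size $\varepsilon q(u)$ at time $s$. By the Lévy–Itô decomposition, for every $v>0$,

$$X_t=tM(v)+\sum_{s\le t,\ u<v}\varepsilon q(u)+S(t,v),\qquad M(v)=M(1)-\int_1^v q\,m. \tag{1}$$

Here $S(t,v)$ is the compensated sum of the jumps with $s\le t$ and $u\ge v$.

Let $U_r(t)$ be the $r$th smallest $u$-coordinate among the points with $s\le t$. The $r$th largest jump modulus and the trimmed process are

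$$\Delta_t^{(r)}=q(U_r(t)),\qquad {}^{(r)}X_t=X_t-\sum_{s\le t,\ u\le U_r(t)}\varepsilon q(u).$$

This removes the $r$ jumps of largest modulus, with ties broken at random. At time $1$ we write

$$T_r={}^{(r)}X_1,\qquad \Gamma_r=U_r(1),\qquad Z_r=(r-\Gamma_r)/\sqrt r .$$

The variable $\Gamma_r$ has the Gamma$(r)$ law. Define

$$\sigma(v)^2=\int_v^\infty q^2,\qquad A(v)^2=vq(v)^2+\sigma(v)^2,\qquad \rho(v)=\frac{\sqrt v\,q(v)}{A(v)} .$$

For a driftless subordinator with atomless $\Pi$, the quantities $M(\Gamma_r)$ and $\sigma(\Gamma_r)^2$ are the first two moments of $\Pi$ truncated at $\Delta_1^{(r)}$. These are the random centring and variance used in [IMR].

Throughout, $Z$ and $N$ are independent standard normal variables, and

$$\ell_\theta(x)=(e^{\theta x}-1)/\theta,\qquad \ell_0(x)=x.$$

For $\theta\ge0$, let $\mathcal C_\theta$ be the class of positive, eventually nonincreasing functions $f$ such that

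$$f(v-x\sqrt v)/f(v)\to e^{\theta x}\qquad(v\to\infty,\ x\in\mathbb R).$$

By monotonicity this convergence is locally uniform in $x$.

### 1.2 Previous results

Ipsen, Maller and Resnick [IMR] treat driftless subordinators with atomless $\Pi$. They assume the extreme value condition of [BMR], which can be written

$$\frac{q(v-x\sqrt v)-q(v)}{a_v}\to\ell_\theta(x)\quad\text{for some }a_v>0\text{ and }\theta\ge0. \tag{E}$$

Their parameter is $\gamma=-2\theta$. Under (E), their main theorem states that $(T_r-M(\Gamma_r))/\sigma(\Gamma_r)\Rightarrow N$. With fully deterministic norming they obtain a lognormal limit if $\theta>0$. If $\theta=0$ they obtain a normal limit under the further assumption that $\overline\Pi$ is regularly varying at $0$. They leave two problems open: processes that are not subordinators, and functional limits in $t$.

Mason [M] proved the randomly normed theorem under the weaker sufficient condition (c) of Theorem 1 below, and proved a similar theorem for general Lévy processes. To my knowledge these are the strongest earlier results on the problem.

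There is related work in other settings.

- Asmussen and Rosiński [AR] characterise asymptotic normality when jumps are removed above a deterministic level.
- For i.i.d. sums trimmed by rank, Csörgő, Haeusler and Mason [CHM] and Griffin and Pruitt [GP] characterise asymptotic normality and the subsequential limits. Our norming $A$, our criterion in the case $\theta=0$, and the subsequential limits in Section 4 are analogues of theirs.
- Griffin and Qazi [GQ] treat symmetric modulus-trimmed sums. Bazarova, Berkes and Horváth [BBH] prove a randomly centred functional theorem for modulus-trimmed sums by means of a two-parameter process.

Our idea of shifting the rank by a multiple of $\sqrt r$ comes from the classical theory of intermediate order statistics (see Chibisov [C]).

### 1.3 New results

**Theorem 1 (random norming).** *For every $X$ the following are equivalent.*

- (a) $(T_r-M(\Gamma_r))/\sigma(\Gamma_r)\Rightarrow N$.
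- (b) $\sup_x\big|P\big(T_r-M(\Gamma_r)\le x\sigma(\Gamma_r)\mid\Gamma_r\big)-\Phi(x)\big|\to0$ *in probability.*
- (c) $q(\Gamma_r)/\sigma(\Gamma_r)\to0$ *in probability.*
- (d) $v^{-1/2}\int_v^{v+\sqrt v}\min(1,q/\sigma)\to0$ *as $v\to\infty$.*

The new content is the necessity of (c) and the deterministic test (d). The next theorem is our main result. Say that $T_r$ *has a limit law* if $(T_r-d_r)/c_r$ converges weakly to a nondegenerate law for some constants $c_r>0$ and $d_r$.

**Theorem 2 (limit types and domains of attraction).**

(i) *Suppose $m(u)\to\beta>0$. (If $X$ has no negative jumps then $\beta=1$. For $\beta<0$, consider $-X$.) Then $T_r$ has a limit law if and only if $A\in\mathcal C_\theta$ for some $\theta\ge0$. In that case*

$$\frac{T_r-M(r)}{\sqrt{\beta^2rq(r)^2+\sigma(r)^2}}\Rightarrow\ell_\theta(Z). \tag{2}$$

*So the only limit types are the normal and the lognormal. If $\theta>0$ then $\rho(v)\to1$. Along any subsequence on which $\rho(r)\to\rho$,*

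$$\Big(\frac{T_r-M(r)}{A(r)},\,Z_r\Big)\Rightarrow\Big(\beta\rho\,\ell_\theta(Z)+\sqrt{1-\rho^2}\,N,\ Z\Big). \tag{3}$$

(ii) *Suppose $\Pi$ is symmetric. Then $T_r$ has a limit law if and only if $\sigma\in\mathcal C_\theta$ for some $\theta\ge0$. In that case $\big((T_r-M(r))/\sigma(r),Z_r\big)\Rightarrow(e^{\theta Z}N,Z)$.*

The assumption $\beta\ne0$ in (i) cannot be dropped.

**Theorem 3 (arbitrary processes).**

(i) *Suppose $((T_r-d_r)/c_r,Z_r)$ converges weakly and the first coordinate of the limit is nondegenerate. Then the limit has the form*

$$\big(e^{\theta Z}V+b\,\ell_\theta(Z),\ Z\big),\qquad \theta\ge0,\quad b\in\mathbb R,\quad V\text{ independent of }Z. \tag{4}$$

(ii) *Every law (4) is such a limit, along the full sequence, for some process with $m(u)\to0$. In particular, every probability law on $\mathbb R$ is the limit of $(T_r-d_r)/c_r$ for some process with $m(u)\to0$ and $\overline\Pi(x)=\log^4(1/x)$, $0<x<1$.*

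For the functional theorem put

$$Y_r(t)=\frac{{}^{(r)}X_t-tM(r/t)}{\sqrt t\,A(r/t)},\qquad Z_r(t)=\frac{r-tU_r(t)}{\sqrt r}.$$

If $q$ has jumps, Skorokhod convergence refers to the right-continuous version of $Y_r$. Let $\mathbb W$ be Gaussian white noise on $(0,\infty)^2$, and let $G(t)=\mathbb W((0,t]\times(0,1/t))$.

**Theorem 4 (functional limits).** *Suppose $X$ has no negative jumps. The following are equivalent.*

- (a) *For some $c_r>0$ and $d_r$, the pair $((T_r-d_r)/c_r,Z_r)$ converges weakly to a limit with nondegenerate first coordinate.*
- (b) *$A\in\mathcal C_\theta$ for some $\theta\ge0$, and $\rho(v)^2\to1-\alpha/2$ for some $\alpha\in[0,2]$.*
- (c) *For all $0<t_0<t_1$, the process $(Y_r(\cdot),Z_r(\cdot))$ converges weakly in $D([t_0,t_1],\mathbb R^2)$ to a continuous process $(Y,G)$, with $Y(1)$ nondegenerate.*

*In that case, with $B$ a Brownian motion independent of $\mathbb W$,*

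$$Y(t)=\begin{cases}\sqrt t\;\ell_\theta\big(G(t)/\sqrt t\big),&\alpha=0,\\[4pt] \sqrt{1-\alpha/2}\displaystyle\int_{(0,t]\times(0,\infty)}\min\{1,(ty)^{-1/\alpha}\}\,\mathbb W(ds,dy),&0<\alpha<2,\\[8pt] B(t)/\sqrt t,&\alpha=2.\end{cases}$$

**Comparison with [IMR].** Let $X$ be a subordinator satisfying (E). Then $q\in\mathcal C_\theta$ [IMR, Proposition 3.2 and its proof], so $A\in\mathcal C_\theta$ by Lemma 1 below. Hence (2) always holds under (E), without regular variation.

Under (E) we also have, uniformly on $[t_0,t_1]$,

$$\big(\Delta_t^{(r)}-q(r/t)\big)/a_{r/t}=\ell_\theta\big(Z_r(t)/\sqrt t\big)+o_P(1),$$

because $\sup_t|Z_r(t)|=O_P(1)$ (Section 6, Step 1). So Theorem 4 shows that the pair $({}^{(r)}X,\Delta^{(r)})$ converges as a process exactly when it converges at time $1$.

For $\alpha<2$, the condition on $\rho$ in (b) says that $\overline\Pi$ is regularly varying at $0$ with index $-\alpha$ (Karamata's theorem; see [IMR, Section 6]). The value $\alpha=2$ makes $\sigma$ slowly varying, which is impossible for a subordinator because then $q(u)=o(1/u)$. Thus the regular variation assumed in [IMR] is necessary for joint convergence, but not for convergence of $T_r$.

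**Examples.** In each example $\Pi$ is carried by $(0,1)$.

1. Let $\overline\Pi(x)=\log^p(1/x)$. Then $q(u)=\exp(-u^{1/p})$ and $q^2/\sigma^2\sim(2/p)u^{1/p-1}$. The randomly normed central limit theorem holds if and only if $p>1$. With deterministic norming, the limit is normal for $p>2$ and lognormal for $p=2$, and there is no limit law for $p<2$.
2. Let $\Pi$ have any density lying between two positive multiples of $x^{-1-\alpha}$, where $0<\alpha<2$. Then $-q'/q=O(1/u)$, so $T_r$ is asymptotically normal. Neither (E) nor regular variation is required.

Two questions are not treated here: domains of attraction for two-sided processes outside Theorem 2, and functional limits for two-sided processes.

## 2. Preliminaries

We use three standard facts.

**Conditional law.** Given $\Gamma_r=u$, the points with $s\le1$ beyond level $u$ form a Poisson process with the original intensity. By (1), the conditional law of $T_r$ is that of $M(u)+S(1,u)$. In particular, *it does not depend on $r$*. The variable $S(1,u)$ has mean $0$, variance $\sigma(u)^2$ and characteristic function $e^{\Psi_u}$, where

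$$\Psi_u(\xi)=\int_u^\infty\big[\cos\xi q-1+i\,m\,(\sin\xi q-\xi q)\big].$$

Taylor's formula gives

$$\big|\Psi_u(\xi)+\tfrac12\xi^2\sigma(u)^2\big|\le\tfrac16|\xi|^3q(u)\sigma(u)^2. \tag{5}$$

**Local limit theorem.** Suppose $v_n\to\infty$ and $(v_n-r_n)/\sqrt{v_n}\to y$. By Stirling's formula, the density of $(v_n-\Gamma_{r_n})/\sqrt{v_n}$ converges to $\varphi(\cdot-y)$ locally uniformly and in $L^1$. Here $\varphi=\Phi'$.

**Convergence of types.** Suppose $\xi_n\Rightarrow\xi$ and $k_n\xi_n+l_n\Rightarrow\xi'$, with $k_n>0$ and both limits nondegenerate. Then $(k_n,l_n)$ converges to the unique pair $(k,l)$ with $k>0$ and $\xi'\overset d=k\xi+l$.

Put

$$\psi_v(x)=\sqrt v\,\big(q(v-x\sqrt v)-q(v)\big)/A(v).$$

**Lemma 1.**

(i) *$A\in\mathcal C_0$ if and only if $\psi_v\to0$ pointwise. This holds if $q\in\mathcal C_0$.*

(ii) *For $\theta>0$, $A\in\mathcal C_\theta$ if and only if $q\in\mathcal C_\theta$, and then $\rho(v)\to1$.*

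*Consequently, for every $\theta\ge 0$, $A\in\mathcal C_\theta$ implies $\psi_v(x)\to e^{\theta x}-1$ locally uniformly.*

*Proof.* (i) We have $A(v)^2=\int_0^\infty q(u\vee v)^2du$. So $A$ is nonincreasing, and for $v<w$,

$$v\,(q(v)^2-q(w)^2)\le A(v)^2-A(w)^2\le w\,(q(v)^2-q(w)^2).$$

Hence, for fixed $x$,

$$A(v-x\sqrt v)^2/A(v)^2-1=(1+o(1))\,\psi_v(x)\,\big(\psi_v(x)+2\rho(v)\big).$$

Since $|\psi_v|\le\psi_v+2\rho(v)\le|\psi_v|+2$, the equivalence follows. Also $|\psi_v(x)|\le|q(v-x\sqrt v)/q(v)-1|$, which gives the second assertion.

(ii) Let $f\in\mathcal C_\theta$ and $v_k=(\sqrt v+k)^2$. For large $v$ we have $f(v_{k+1})\le e^{-\theta}f(v_k)$ for all $k\ge0$. Therefore

$$\int_v^\infty f^2\le f(v)^2\sum_{k\ge0}e^{-2\theta k}(2\sqrt v+2k+1)=O\big(\sqrt v f(v)^2\big).$$

If $q\in\mathcal C_\theta$, this gives $\sigma(v)^2=O(\sqrt v\,q(v)^2)$. If $A\in\mathcal C_\theta$, it gives $\sigma(v)^2\le v^{-1}\int_v^\infty A^2=O(v^{-1/2}A(v)^2)$. In both cases $A(v)\sim\sqrt v\,q(v)$, which proves (ii).

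The last assertion follows from (i), (ii) and the monotonicity of $\psi_v$. ∎

Given $v_n\to\infty$ and constants $C_n>0$ and $D_n$, put $u_n(x)=v_n-x\sqrt{v_n}$ and

$$\phi_n(x)=\frac{M(u_n(x))-D_n}{C_n},\qquad \tau_n(x)=\frac{\sigma(u_n(x))}{C_n},\qquad p_n(x)=\frac{\sqrt{v_n}\,q(u_n(x))}{C_n}.$$

These are defined on any given compact interval for large $n$. The functions $\tau_n$ and $p_n$ are nondecreasing, and almost everywhere

$$\phi_n'=(m\circ u_n)\,p_n,\qquad (\tau_n^2)'=v_n^{-1/2}p_n^2. \tag{6}$$

**Lemma 2.** *Let $r_n(y)=\lfloor u_n(y)\rfloor$.*

(i) *If $\phi_n\to\phi$ and $\tau_n\to\tau$ locally uniformly, then for every $y$,*

$$\Big(\frac{T_{r_n(y)}-D_n}{C_n},\,Z_{r_n(y)}\Big)\Rightarrow\big(\phi(Z+y)+\tau(Z+y)N,\ Z\big).$$

(ii) *If $(T_{r_n(0)}-D_n)/C_n$ is tight, then $\tau_n=O(1)$ locally uniformly. If in addition $M$ is eventually nonincreasing, then $\phi_n=O(1)$ locally uniformly.*

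*Proof.* (i) We have $\sqrt{v_n}\,q(u_n(x))^2\le\sigma(u_n(x+1))^2$, so $q(u_n(x))/C_n\to0$ locally uniformly. Condition on $\Gamma_{r_n(y)}=u_n(x)$. By (5), the conditional characteristic function of the first coordinate converges to $\exp(i\xi\phi(x)-\xi^2\tau(x)^2/2)$, locally uniformly in $x$. It remains to note that

$$(v_n-\Gamma_{r_n(y)})/\sqrt{v_n}=Z_{r_n(y)}+y+o_P(1)\Rightarrow Z+y.$$

(ii) Write $r=r_n(0)$, fix $x$, and put $I_n(\xi)=\int_{u_n(x)}^\infty(1-\cos(\xi q/C_n))$. Conditioning on $\Gamma_r$ gives

$$\big|Ee^{i\xi T_r/C_n}\big|\le1-P(\Gamma_r\le u_n(x))\,\big(1-e^{-I_n(\xi)}\big).$$

The probability tends to $1-\Phi(x)>0$. By tightness, the left side tends to $1$ as $\xi\to0$, uniformly in $n$. So there is $\delta>0$ such that $I_n(\xi)\le1$ for $|\xi|\le\delta$ and large $n$. Averaging over $\xi\in[0,\delta]$ gives

$$\int_{u_n(x)}^\infty\min(1,q^2/C_n^2)=O(1). \tag{7}$$

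Applying (7) at $x+1$ gives $\sqrt{v_n}\min(1,q(u_n(x))^2/C_n^2)=O(1)$. Thus $q(u_n(x))/C_n\to0$, and (7) says that $\tau_n(x)=O(1)$. Monotonicity makes the bound locally uniform.

By the conditional Chebyshev inequality, $(T_r-M(\Gamma_r))/C_n$ is now tight. Hence $\phi_n(\zeta_n)$ is tight, where $\zeta_n=(v_n-\Gamma_r)/\sqrt{v_n}$. Suppose $M$ is eventually nonincreasing, so that $\phi_n$ is nondecreasing on $[x-1,x+1]$ for large $n$. The variable $\zeta_n$ lies in each of $[x-1,x]$ and $[x,x+1]$ with probability bounded away from zero. So $\phi_n(x)$ is bounded below and above, and monotonicity again makes the bound locally uniform. ∎

## 3. Proof of Theorem 1

The implication (c)⇒(b) follows from (5) and Pólya's theorem, and (b)⇒(a) is clear.

**(c)⇔(d).** Put $h=\min(1,q/\sigma)$, so that (c) means $Eh(\Gamma_r)\to0$. For fixed $K$, the density of $\Gamma_r$ lies between two positive multiples of $r^{-1/2}$ on $[r-K\sqrt r,r+K\sqrt r]$. Since $Z_r$ is tight, (c) holds if and only if the integral of $h$ over this interval is $o(\sqrt r)$ for every $K$. This is equivalent to (d).

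**(a)⇒(c).** For a probability measure $\kappa$ on $[-\infty,\infty]$, let $P_\kappa$ be the infinitely divisible law with characteristic function

$$\exp\int_{\mathbb R}(e^{i\xi z}-1-i\xi z)z^{-2}\,\kappa(dz).$$

The integrand is continuous and vanishes at $\pm\infty$, so $\kappa\mapsto P_\kappa$ is weakly continuous. The law $P_\kappa$ has mean $0$ and variance $\kappa(\mathbb R)$. Its fourth moment, finite or not, is $3\kappa(\mathbb R)^2+\int_{\mathbb R}z^2\,d\kappa$.

The law of $S(1,u)/\sigma(u)$ is $P_{\kappa_u}$ for a probability measure $\kappa_u$ on $\mathbb R$ satisfying

$$\kappa_u\{|z|>\eta\}=\sigma(u)^{-2}\int_u^\infty q^2\,\mathbf 1\{q>\eta\sigma(u)\}.$$

The random measures $\kappa_{\Gamma_r}$ take values in a compact space. Let $\kappa$ be any subsequential limit in distribution. By (a), the mixture $E[P_\kappa]$ is the standard normal law. Comparing second moments gives $\kappa(\mathbb R)=1$ a.s. Comparing fourth moments then gives $\kappa=\delta_0$ a.s. Hence $\kappa_{\Gamma_r}\{|z|>\eta\}\to0$ in probability for every $\eta>0$.

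Let $\eta<1/2$, and suppose $\kappa_u\{|z|>\eta\}<\eta^2$. Then $q(u+1)\le\eta\sigma(u)$, since otherwise $[u,u+1]$ alone would contribute more than $\eta^2$. Also $\int_u^{u+1}q^2\le2\eta^2\sigma(u)^2$. So

$$q(u+1)/\sigma(u+1)\le\eta/\sqrt{1-2\eta^2}\le2\eta .$$

Thus $(q/\sigma)(\Gamma_r+1)\to0$ in probability. By the local limit theorem, the total variation distance between the laws of $\Gamma_r+1$ and $\Gamma_r$ tends to $0$. This proves (c). ∎

## 4. Proof of Theorem 2

### Sufficiency

For (i), let $A\in\mathcal C_\theta$, and take integers $v_n\to\infty$ with $\rho(v_n)\to\rho$. Put $C_n=A(v_n)$ and $D_n=M(v_n)$. By Lemma 1, locally uniformly,

$$p_n(x)=\rho(v_n)+\psi_{v_n}(x)\to\rho+e^{\theta x}-1=\rho e^{\theta x}.$$

The last equality holds because $\theta=0$ or $\rho=1$. By (6), $\phi_n\to\beta\rho\,\ell_\theta$ and $\tau_n^2\to1-\rho^2$ locally uniformly. Lemma 2(i) gives (3).

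The norming in (2), divided by $A(r)$, tends to $(\beta^2\rho^2+1-\rho^2)^{1/2}$ along the subsequence. So (2) holds along it. Every subsequence has a further subsequence on which $\rho(r)$ converges, so (2) holds in full.

For (ii), $M$ is constant. Apply Lemma 2(i) with $v_n=n$, $C_n=\sigma(n)$ and $D_n=M(n)$.

### Necessity in (i)

Suppose $(T_r-d_r)/c_r\Rightarrow Y$ with $Y$ nondegenerate. Take any real sequence $v_n\to\infty$, and put $C_n=c_{\lfloor v_n\rfloor}$ and $D_n=d_{\lfloor v_n\rfloor}$.

*Step 1: compactness.* Since $m\to\beta>0$, $M$ is eventually decreasing. By Lemma 2(ii), $\phi_n$ and $\tau_n$ are locally bounded. By (6), for large $n$,

$$p_n(x)\le(2/\beta)\big(\phi_n(x+1)-\phi_n(x)\big),$$

so $p_n$ is locally bounded too.

By Helly's theorem, pass to a subsequence along which $\phi_n(0)$ converges, $\tau_n(0)\to a\ge0$, and $p_n\to p$ at all continuity points of a finite, nondecreasing, left-continuous function $p\ge0$. By (6), locally uniformly,

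$$\tau_n\to a,\qquad \phi_n(x)\to\phi(x)=\phi(0)+\beta\int_0^xp .$$

The function $\phi$ is convex and nondecreasing.

*Step 2: shifting the rank.* By Lemma 2(i), for every $y$,

$$(T_{r_n(y)}-D_n)/C_n\Rightarrow\phi(Z+y)+aN .$$

For $y=0$ the limit has the law of $Y$. So $a>0$ or $\phi$ is nonconstant, and all these limits are nondegenerate. On the other hand, $T_{r_n(y)}$ converges to $Y$ under its own norming. By convergence of types there are $k(y)>0$ and $l(y)$ such that

$$\phi(Z+y)+aN\overset d=k(y)\big(\phi(Z)+aN\big)+l(y). \tag{8}$$

*Step 3: if $a>0$ then $k\equiv1$.* Let $p_*=\lim_{x\to-\infty}\beta p(x)\in[0,\infty)$. We claim that for every $y$,

$$\lambda^{-2}\log Ee^{-\lambda\phi(Z+y)}\to p_*^2/2\qquad(\lambda\to\infty). \tag{9}$$

The function $\phi$ lies above supporting lines whose slopes are arbitrarily close to $p_*$. This gives finiteness of the expectation and the upper bound. For $x\le0$ we have $\phi(x)\le\phi(0)+p_*x$. Therefore

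$$Ee^{-\lambda\phi(Z+y)}\ge\exp\big(-\lambda\phi(0)-\lambda p_*y+\lambda^2p_*^2/2\big)\,\Phi(\lambda p_*-y),$$

which gives the lower bound.

Taking Laplace transforms in (8) and using (9), we get $p_*^2+a^2=k(y)^2(p_*^2+a^2)$. So $k(y)=1$ if $a>0$.

*Step 4: the functional equation.* If $a>0$, Step 3 lets us cancel the characteristic function of $aN$ from (8). So in all cases $\phi(Z+y)\overset d=k(y)\phi(Z)+l(y)$. Two continuous nondecreasing functions of $Z$ with the same law are equal, since each is the quantile function composed with $\Phi$. Hence $\phi(x+y)=k(y)\phi(x)+l(y)$. Taking left derivatives in $x$,

$$p(x+y)=k(y)p(x)\qquad(x,y\in\mathbb R).$$

If $p\equiv0$, put $\theta=0$. Otherwise $p$ is positive everywhere, and $p/p(0)$ is a nondecreasing solution of Cauchy's multiplicative equation. Then $p(x)=p(0)e^{\theta x}$ and $k(y)=e^{\theta y}$ for some $\theta\ge0$. In both cases $a\theta=0$, by Step 3. Since $p$ is continuous, for every $x$,

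$$A(u_n(x))^2/C_n^2=(1-x/\sqrt{v_n})\,p_n(x)^2+\tau_n(x)^2\to\big(p(0)^2+a^2\big)e^{2\theta x}>0 .$$

So $A(u_n(x))/A(v_n)\to e^{\theta x}$ along the subsequence.

Finally, $Y$ is an increasing affine image of $\ell_\theta(Z)$. Its skewness $(e^{\theta^2}+2)(e^{\theta^2}-1)^{1/2}$ determines $\theta$. So $\theta$ does not depend on $(v_n)$ or on the subsequence, and $A\in\mathcal C_\theta$.

### Necessity in (ii)

Choose $v_n$, $C_n$ and $D_n$ as above. Now each $\phi_n$ is constant, and each $\tau_n^2$ is convex by (6). By Lemma 2(ii), along a subsequence $\phi_n\to d$ and $\tau_n\to\tau$ locally uniformly, with $\tau$ continuous and nondecreasing.

As in Step 2, $Y\overset d=d+\tau(Z)N$, so $\tau\not\equiv0$, and

$$d+\tau(Z+y)N\overset d=k(y)\big(d+\tau(Z)N\big)+l(y).$$

Taking moduli of characteristic functions gives $Ee^{-\xi^2\tau(Z+y)^2/2}=Ee^{-\xi^2k(y)^2\tau(Z)^2/2}$. By uniqueness of Laplace transforms, $\tau(Z+y)\overset d=k(y)\tau(Z)$. As in Step 4, $\tau(x)=\tau(0)e^{\theta x}$ with $\theta\ge0$ and $\tau(0)>0$. The kurtosis $3e^{4\theta^2}$ of $Y$ determines $\theta$. Hence $\sigma\in\mathcal C_\theta$. ∎

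## 5. Proof of Theorem 3

### Part (i)

Write the limit law as $\nu_x(dz)\,\varphi(x)\,dx$, where $\nu_x$ is the conditional law of the first coordinate given that the second equals $x$. Fix $y$, and let $r'=\lfloor r-y\sqrt r\rfloor$.

The conditional law of $T_r$ given $\Gamma_r=u$ does not depend on $r$. So the law of

$$\big((T_{r'}-d_r)/c_r,\ (r-\Gamma_{r'})/\sqrt r\big)$$

has a density with respect to the law of $((T_r-d_r)/c_r,Z_r)$, and this density depends only on the second coordinate $x$. By the local limit theorem it converges locally uniformly to $\varphi(x-y)/\varphi(x)$. The displayed pair therefore converges vaguely, and hence weakly, to the probability measure $\nu_x(dz)\varphi(x-y)dx$. Since $Z_{r'}=(r-\Gamma_{r'})/\sqrt r-y+o_P(1)$,

$$\big((T_{r'}-d_r)/c_r,\ Z_{r'}\big)\Rightarrow\nu_{x+y}(dz)\,\varphi(x)\,dx. \tag{10}$$

The first marginal $F_y=\int\nu_x\,\varphi(x-y)\,dx$ has the same null sets as $F_0$, so it is nondegenerate. By convergence of types, $c_{r'}/c_r\to k(y)>0$ and $(d_{r'}-d_r)/c_r\to l(y)$. Moreover $g_y(z)=k(y)z+l(y)$ is the unique increasing affine map carrying $F_0$ to $F_y$. Comparing (10) with the assumed convergence at index $r'$ gives

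$$\nu_{x+y}=g_y\nu_x\quad\text{for a.e. }x, \tag{11}$$

where $g\nu$ denotes the image measure.

By (11), $F_{y+y'}=g_yg_{y'}F_0$, so $g_{y+y'}=g_yg_{y'}$. Since $F_y$ is weakly continuous in $y$, convergence of types shows that $k$ and $l$ are continuous. Hence $k(y)=e^{\theta y}$ for some real $\theta$, and $l(y+y')=e^{\theta y}l(y')+l(y)$. This forces $l=b\,\ell_\theta$ for some $b$. Indeed, for $\theta=0$ it is Cauchy's equation, and for $\theta\neq0$ one interchanges $y$ and $y'$.

By (11), the map $x\mapsto g_{-x}\nu_x$ is almost everywhere invariant under each translation. By Fubini's theorem it is almost everywhere equal to one law, say the law of $V$. This is the form (4).

It remains to exclude $\theta<0$. Let $r_0=1$ and $r_{j+1}=\lfloor r_j+\sqrt{r_j}\rfloor$. Then $r_j=O(j^2)$ and $c_{r_{j+1}}/c_{r_j}\to k(-1)=e^{-\theta}$. If $\theta<0$, then $c_{r_j}$ grows exponentially in $j$. But $|T_r|\le|X_1|+r\Delta_1^{(1)}$, so $T_{r_j}/c_{r_j}\to0$ a.s. This contradicts nondegeneracy.

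### Part (ii)

We make $M$ oscillate with a period shorter than the spread $\sqrt r$ of $\Gamma_r$, and with an amplitude larger than $\sigma$.

Smooth functions with compact support in $(0,1)$ are dense for convergence in measure. Choose such functions $f_n$, $n\ge0$, converging in measure to the quantile function of $V$. By starting with the zero function and repeating terms, we may assume $\sup|f_n'|\le\log(n+2)$.

Define $F(n+z)=f_n(z)$ for $0\le z<1$, and $F=0$ on $(-\infty,0)$. Then $F$ is smooth, and $|F(z)|+|F'(z)|=O(\log z)$ as $z\to\infty$. Put

$$q(u)=\exp\big(-2\theta\sqrt u-u^{1/4}\big),\qquad c(u)=u^{2/5}q(u),$$

$$M_*(u)=c(u)F(u^{5/9})-b\int_1^uc(w)w^{-1/2}\,dw .$$

Then $c\in\mathcal C_\theta$ and $c'(u)=O(u^{-1/2}c(u))$. Hence

$$|M_*'(u)|/q(u)=O\big(u^{2/5-4/9}\log u\big)\to0 .$$

Choose $u_0$ so that this ratio is at most $1$ on $[u_0,\infty)$. Set $m=-M_*'/q$ there, and $m=0$ on $(0,u_0)$. Since $q$ is continuous, strictly decreasing and square integrable, the pair $(q,m)$ defines an infinite Lévy measure. Choose the drift so that $M=M_*$ on $[u_0,\infty)$. For $\theta=0$ we have $\overline\Pi(x)=\log^4(1/x)$.

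Next,

$$\sigma(u)^2\le e^{-4\theta\sqrt u}\int_u^\infty e^{-2w^{1/4}}dw=O\big(u^{3/4}q(u)^2\big)=o\big(c(u)^2\big).$$

So $T_r-M(\Gamma_r)=o_P(c(r))$. With $d_r=-b\int_1^rc(w)w^{-1/2}dw$, we obtain

$$\frac{T_r-d_r}{c(r)}=\big(e^{\theta Z_r}+o_P(1)\big)F(\Gamma_r^{5/9})+b\,\ell_\theta(Z_r)+o_P(1).$$

It remains to show that $(F(\Gamma_r^{5/9}),Z_r)\Rightarrow(V,Z)$ with independent coordinates.

Write $\Gamma_r^{5/9}=r^{5/9}-h_r\zeta_r$, where $h_r=\frac59r^{1/18}$. Then $\zeta_r$ is a smooth increasing function of $Z_r$, and this function converges to the identity in $C^1$ on compact sets. So $\zeta_r-Z_r\to0$ in probability, and the law of $\zeta_r$ converges to that of $Z$ in total variation.

Let $H$ be bounded and continuous. Then $\int_n^{n+1}H\circ F\to EH(V)$. Since $h_r\to\infty$ and $h_r=o(r^{5/9})$,

$$\int H\big(F(r^{5/9}-h_rx)\big)\,\chi(x)\,dx\to EH(V)\int\chi$$

whenever $\chi$ is the indicator of a bounded interval. By approximation this holds for all $\chi\in L^1$. Taking $\chi=H_1\varphi$, with $H_1$ bounded and continuous, proves the claim. The last assertion of the theorem is the case $\theta=b=0$. ∎

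## 6. Proof of Theorem 4

The implication (c)⇒(a) is immediate.

**(a)⇒(b).** Theorem 2 gives $A\in\mathcal C_\theta$. If $\theta>0$, then $\rho(v)\to1$. Let $\theta=0$. By (2) and convergence of types, the pair in (3) converges along the full sequence. Every subsequential limit of $\rho(r)$ equals the covariance of the limiting pair, so $\rho(r)$ converges. Since $A\in\mathcal C_0$ and $\psi_r\to0$ locally uniformly, $\rho(v)-\rho(\lfloor v\rfloor)\to0$. This proves (b).

**(b)⇒(c).** All estimates below are uniform in $t\in[t_0,t_1]$. Let $K_t(v)$ be the number of points with $s\le t$ and $u<v$, and put

$$W_r(t,y)=\frac{K_t(ry)-rty}{\sqrt r},\qquad G_r(t)=W_r(t,1/t),\qquad L_r(t)=S(t,r/t).$$

We use two classical theorems.

**(F1)** On compact rectangles, $W_r$ converges weakly to the Brownian sheet. In particular it is bounded in probability and asymptotically uniformly equicontinuous. This follows from the tightness criterion of [BW], because the increments over disjoint rectangles $R,R'$ satisfy $E[W_r(R)^2W_r(R')^2]=|R||R'|$.

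**(F2)** Consider centred càdlàg processes with independent increments, started at $0$. Suppose their jumps are bounded by constants tending to $0$, and their variance functions are continuous and converge to a continuous function. Then the processes converge weakly to a continuous Gaussian process [EK, Theorem 7.1.4].

The region $\{s\le t,\ u\ge r/t\}$ increases with $t$. So $L_r$ is a centred càdlàg process with independent increments and variance $t\sigma(r/t)^2$. Its jump at time $t$ is at most $q(r/t)$.

*Step 1: the trimming level.* By (F1), with probability tending to one, $K_t(2r/t)>r$ for all $t$, and hence $U_r(t)<2r/t$. Since $K_t(U_r(t))=r-1$,

$$Z_r(t)=W_r\big(t,U_r(t)/r\big)+r^{-1/2}.$$

So $\sup_t|Z_r(t)|=O_P(1)$, and therefore $U_r(t)/r-1/t=O_P(r^{-1/2})$. By equicontinuity,

$$Z_r(t)=G_r(t)+o_P(1). \tag{12}$$

*Step 2: a uniform expansion.* Write $v=r/t$ and $U=U_r(t)=v-\sqrt v\,Z_r(t)/\sqrt t$. Let $J=(U,v)$ if $U<v$, and $J=[v,U]$ otherwise. By (1), exactly,

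$${}^{(r)}X_t-tM(v)=L_r(t)+q(v)\big(K_t(v)-r\big)+\sum_{s\le t,\ u\in J}|q(u)-q(v)|. \tag{13}$$

The sets $J_z=\{u\in J:|q(u)-q(v)|>z\}$ are intervals, and they are empty for $z\ge|q(U)-q(v)|$. The last sum in (13) is the integral over $z>0$ of the number of points in $(0,t]\times J_z$. By (F1) and Step 1, this number is $t|J_z|+o_P(\sqrt r)$, uniformly in $t$ and $z$. So the sum equals

$$t\int_U^v(q(u)-q(v))\,du+|q(U)-q(v)|\,o_P(\sqrt r).$$

After division by $\sqrt t\,A(v)$, this becomes

$$\sqrt t\int_0^{Z_r(t)/\sqrt t}\psi_v(x)\,dx+\big|\psi_v\big(Z_r(t)/\sqrt t\big)\big|\,o_P(1).$$

Lemma 1 and (12) now give

$$Y_r(t)=\frac{L_r(t)}{\sqrt t\,A(r/t)}+\big(\rho(r/t)-1\big)G_r(t)+\sqrt t\,\ell_\theta\big(G_r(t)/\sqrt t\big)+o_P(1). \tag{14}$$

*Step 3: the case $\alpha>0$.* Put $\rho=\sqrt{1-\alpha/2}<1$. By Lemma 1, $\theta=0$. Almost everywhere,

$$-v\,(\log\sigma^2)'(v)=\frac{\rho(v)^2}{1-\rho(v)^2},$$

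and the right side tends to $2/\alpha-1$. So $\sigma$ and $A\sim\sigma/\sqrt{1-\rho^2}$ are regularly varying with index $1/2-1/\alpha$. Thus, locally uniformly on $(0,\infty)$,

$$\sqrt t\,A(r/t)/A(r)\to t^{1/\alpha},\qquad \sqrt r\,q(ry)/A(r)\to\rho\,y^{-1/\alpha}.$$

Let $\widehat L_r=L_r/A(r)$. Its jumps are $O(r^{-1/2})$, and its variance tends to $(\alpha/2)t^{2/\alpha}$. Apply (F2) to $\widehat L_r-\widehat L_r(t_0)$, and note that $\widehat L_r(t_0)$ is tight. Together with (F1), this shows that $(G_r,\widehat L_r)$ is tight with continuous limit points.

Both coordinates are compensated Poisson integrals of deterministic functions with supremum norm $O(r^{-1/2})$. By the Taylor bound used in (5), the finite-dimensional laws converge to centred Gaussian laws as soon as the covariances converge. The only covariance not yet identified is

$$\operatorname{Cov}\big(G_r(s),\widehat L_r(t)\big)=\mathbf 1_{\{s<t\}}\,s\int_{1/t}^{1/s}\frac{\sqrt r\,q(ry)}{A(r)}\,dy\ \to\ \mathbf 1_{\{s<t\}}\,\rho s\int_{1/t}^{1/s}y^{-1/\alpha}\,dy .$$

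Hence $(G_r,\widehat L_r)\Rightarrow(G,L)$, where $L=B$ if $\alpha=2$, and

$$L(t)=\rho\int_{(0,t]\times[1/t,\infty)}y^{-1/\alpha}\,\mathbb W(ds,dy)\qquad\text{if }\alpha<2 .$$

By (12) and (14), $(Y_r,Z_r)\Rightarrow(Y,G)$ with $Y(t)=\rho G(t)+t^{-1/\alpha}L(t)$. This is the stated process.

*Step 4: the case $\alpha=0$.* Put $w_r(t)=A(r/t)$, which is nondecreasing and left-continuous in $t$. By (12), (14) and (F1), it suffices to prove

$$\sup_{t_0\le t\le t_1}|L_r(t)|/w_r(t)\to0\quad\text{in probability}. \tag{15}$$

For $\lambda>1$ we have $(\lambda-1)v\,q(\lambda v)^2\le\sigma(v)^2=o(vq(v)^2)$. Since $A(v)\sim\sqrt v\,q(v)$, it follows that $A(\lambda v)/A(v)\to0$. So for fixed $0<\delta<t_0/2$, taking $\lambda=t_1/(t_1-\delta)$,

$$\sup_{t_0\le t\le t_1}w_r(t-\delta)/w_r(t)\to0. \tag{16}$$

Almost everywhere we have the identity

$$\frac d{dt}\operatorname{Var}L_r(t)=\sigma(r/t)^2+\frac rt\,q(r/t)^2=w_r(t)^2 .$$

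Let $t_*=t_0/2$ and $H_r(t)=\int_{(t_*,t]}dL_r/w_r$. This process is centred, has independent increments, and has variance $t-t_*$. Its jumps are at most $\sqrt{t_1/r}$. By (F2) it converges to a Brownian motion.

Since $dL_r=w_r\,dH_r$ and $w_r$ is nondecreasing, Abel summation of the approximating Riemann sums gives, for $t_*\le t'\le t$,

$$|L_r(t)-L_r(t')|\le w_r(t)\sup_{t'\le s\le t}|H_r(t)-H_r(s)| .$$

Apply this on $[t_*,t-\delta]$ and on $[t-\delta,t]$. With suprema taken over $[t_*,t_1]$,

$$\frac{|L_r(t)|}{w_r(t)}\le\frac{w_r(t-\delta)}{w_r(t)}\Big(\frac{|L_r(t_*)|}{w_r(t_*)}+2\sup|H_r|\Big)+\sup_{|s-s'|\le\delta}|H_r(s)-H_r(s')| .$$

The bracket is $O_P(1)$, because $\operatorname{Var}L_r(t_*)\le t_*w_r(t_*)^2$ and $H_r$ converges. By (16), the first term tends to $0$ in probability, uniformly in $t$. The second term vanishes in probability as $r\to\infty$ and then $\delta\to0$. This proves (15) and the theorem. ∎
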